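# The multilinear universal property of Freyd categories, by postponing the cokernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bies and Posur proved that multilinear functors on additive categories extend, essentially uniquely, to right exact multilinear functors on their Freyd categories. We give a short self-contained proof. We first extend the functor with values in the Freyd category of the *target*, where right exactness can be read off from the presentation, and then apply one left adjoint. The proof needs no diagram chase, no currying and no interchange of cokernels, and it does not assume the one-variable case.

## 1. The theorem and earlier proofs

A functor of several variables between additive categories is *multilinear* if it is additive in each variable. It is *right exact* if it also preserves cokernels in each variable. Write $\mathrm{Add}(-;-)$ and $\mathrm{Rex}(-;-)$ for the categories of such functors, with all natural transformations as morphisms. Write $\mathrm{Fr}(\mathbf A)\supseteq\mathbf A$ for the Freyd category of $\mathbf A$, defined in §2.

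**Theorem 1** (Bies–Posur [BP, Theorem 2.3.1]). *Let $\mathbf A_1,\dots,\mathbf A_n$ be additive categories, and let $\mathbf B$ be an additive category with cokernels. Then restriction*

$$\mathrm{Rex}\big(\mathrm{Fr}(\mathbf A_1),\dots,\mathrm{Fr}(\mathbf A_n);\mathbf B\big)\longrightarrow \mathrm{Add}(\mathbf A_1,\dots,\mathbf A_n;\mathbf B)$$

*is an equivalence of categories.*

No category is assumed to be small or to have kernels. From this theorem, [BP] derives its results on monoidal structures and Day convolution (see §5).

**Earlier proofs.** The case $n=1$ goes back to Freyd [Fr]; see also [Be] and [Kr, 2.1]. For general $n$ there are two known routes.

* *Direct construction.* Bies and Posur define the extension as a cokernel in $\mathbf B$ and verify its properties by diagram chases. Barbieri-Viale, Huber and Prest had used the same construction for abelian targets [BHP, Proposition 1.4].
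* *Currying.* One proves the case $n=1$ and iterates it, using $\mathrm{Rex}(\mathbf C,\mathbf D;\mathbf B)\cong\mathrm{Rex}(\mathbf C;\mathrm{Rex}(\mathbf D;\mathbf B))$. This is standard in Kelly's theory of free cocompletions; see [Ke, §§5.7, 6.5] and [LF, §2.4], and [Sl] for an abstract treatment of extension one variable at a time. It is the simplest earlier route that I know.

**What is new.** The contribution is the proof. For every $n$, we construct the extension of $F$ directly as a composite

$$\textstyle\prod_i\mathrm{Fr}(\mathbf A_i)\xrightarrow{\;F^\sharp\;}\mathrm{Fr}(\mathbf B)\xrightarrow{\;L\;}\mathbf B .$$

The functor $F^\sharp$ applies $F$ to generators and relations, and takes no cokernels. The functor $L$ is left adjoint to the inclusion, and depends on neither $F$ nor $n$.

The ingredients are classical. For $L$ and the factorisation when $n=1$, compare [Au], [Be] and, abstractly, [Ko]. The formula for $F^\sharp$ is the usual presentation of a tensor product of modules. In [BP, §5.4], presentations of this shape are computed as a consequence of the general construction. We reverse that order. I have not seen Theorem 1 proved in this way.

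## 2. Freyd categories

Let $\mathbf A$ be additive. We write a morphism $\rho\colon r\to a$ as a presentation $\langle a\mid\rho\rangle$, with generator $a$ and relation $\rho$. A map into $a$ is *null in* $\langle a\mid\rho\rangle$ if it factors through $\rho$. We write $\langle a\mid\rho_1,\dots,\rho_m\rangle$ when the relation is the map $r_1\oplus\dots\oplus r_m\to a$ with components $\rho_k$.

The additive category $\mathrm{Fr}(\mathbf A)$ has the presentations as its objects. For $X'=\langle a'\mid\rho'\rangle$, its morphisms are defined by

$$\mathrm{Hom}\big(\langle a\mid\rho_1,\dots,\rho_m\rangle,X'\big)=\frac{\{\alpha\colon a\to a' \;:\; \text{every }\alpha\rho_k\text{ is null in }X'\}}{\{\alpha\colon a\to a' \;:\; \alpha\text{ is null in }X'\}}. \tag{1}$$

Composition and addition are those of representatives. Two presentations with the same generator $a$ and the same null maps are isomorphic through $1_a$, and we identify them. We regard $\mathbf A$ as a full subcategory via $a=\langle a\mid 0\to a\rangle$.

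We need two standard consequences of (1); for the first, compare [Po, §3.1].

**(A) Taking a cokernel adds a relation.** *If $f\colon X'\to\langle a\mid\rho\rangle$ is represented by $\alpha$, then the morphism $\langle a\mid\rho\rangle\to\langle a\mid\rho,\alpha\rangle$ represented by $1_a$ is a cokernel of $f$.*

Indeed, by (1), the morphisms out of $\langle a\mid\rho,\alpha\rangle$ are exactly the morphisms $g$ out of $\langle a\mid\rho\rangle$ with $gf=0$. In particular, $X=\langle a\mid\rho\rangle$ is the cokernel in $\mathrm{Fr}(\mathbf A)$ of $\rho\colon r\to a$. Its projection $p\colon a\to X$ is represented by $1_a$.

**(B) Evaluating a presentation is right exact.** *If $\mathbf B$ has cokernels, then $L\langle b\mid\sigma\rangle=\operatorname{coker}\sigma$ defines a right exact functor $L\colon\mathrm{Fr}(\mathbf B)\to\mathbf B$ with $L|_{\mathbf B}\cong\mathrm{id}$.*

Indeed, only zero maps are null in an object $y\in\mathbf B$. So (1) gives

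$$\mathrm{Hom}(\langle b\mid\sigma\rangle,y)=\{u\colon b\to y \;:\; u\sigma=0\}\cong\mathbf B(\operatorname{coker}\sigma,y),$$

naturally in $y$. Thus $L$ is left adjoint to the inclusion of $\mathbf B$, so it is additive and preserves cokernels. Since the inclusion is full, $L|_{\mathbf B}\cong\mathrm{id}$.

## 3. Proof of Theorem 1

Let $X=(X_1,\dots,X_n)$, where $X_i=\langle a_i\mid\rho_i\rangle$ and $\rho_i\colon r_i\to a_i$. Put $a=(a_i)$ and $p=(p_i)\colon a\to X$. A morphism in one variable is regarded as a morphism of tuples by padding it with identities. For example, $F(\rho_j)$ is a map $F(a_1,\dots,r_j,\dots,a_n)\to F(a)$.

**Step 1. Apply $F$ to the presentations.** For a multilinear functor $F\colon\prod_i\mathbf A_i\to\mathbf B$, put

$$F^\sharp(X)=\big\langle F(a)\mid F(\rho_1),\dots,F(\rho_n)\big\rangle\in\mathrm{Fr}(\mathbf B).$$

A tuple of maps $x\colon b\to a$ whose $j$th component is null factors through the padded $\rho_j$. Hence:

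$$\text{if some }x_j\text{ is null in }X_j,\text{ then }F(x)\text{ is null in }F^\sharp(X). \tag{2}$$

Let $f\colon X\to X'$ be represented by $\alpha=(\alpha_i)$. By (2), each $F(\alpha)F(\rho_j)=F(\alpha\rho_j)$ is null in $F^\sharp(X')$. So $F(\alpha)$ represents a morphism $F^\sharp(f)$. It is well defined because, by additivity and (2), changing one $\alpha_j$ by a null map changes $F(\alpha)$ by a null map.

For a natural transformation $\nu\colon F\to E$, the map $\nu_aF(\rho_j)$ factors through $E(\rho_j)$. So $\nu_a$ represents a morphism $F^\sharp(X)\to E^\sharp(X)$.

The equations expressing functoriality, additivity and naturality already hold for the representatives $F(\alpha)$ and $\nu_a$. Thus $F^\sharp$ is a multilinear functor that depends functorially on $F$. It restricts to $F$, since $F(\rho_j)=0$ when $r_j=0$.

**Step 2. $F^\sharp$ is right exact.** Let $f\colon X_j'\to X_j$ be represented by $\alpha$. By (A), $\operatorname{coker}f=\langle a_j\mid\rho_j,\alpha\rangle$. Since $F$ preserves direct sums in the $j$th variable,

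$$F^\sharp(X_1,\dots,\operatorname{coker}f,\dots,X_n)=\big\langle F(a)\mid F(\rho_1),\dots,F(\rho_n),F(\alpha)\big\rangle,$$

and the image of the cokernel projection is represented by $1_{F(a)}$. By (A) again, this is the cokernel of $F^\sharp(f)$.

By (B), the functor $\widehat F=LF^\sharp$ is therefore multilinear and right exact. It depends functorially on $F$, and its restriction is isomorphic to $F$, naturally in $F$.

**Step 3. Every right exact functor arises in this way.** Let $G\colon\prod_i\mathrm{Fr}(\mathbf A_i)\to\mathbf B$ be right exact, with restriction $F$. Since $p_j\rho_j=0$, we have $G(p)F(\rho_j)=0$ for every $j$. So $G(p)\colon F(a)\to G(X)$ represents a morphism $F^\sharp(X)\to G(X)$ in $\mathrm{Fr}(\mathbf B)$. This morphism is natural in $G$. It is natural in $X$ because $fp=p'\alpha$ whenever $\alpha$ represents $f\colon X\to X'$. Applying $L$ gives

$$\varepsilon_X\colon\widehat F(X)\to G(X),\qquad\text{natural in }G\text{ and }X.$$

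We show by induction on $j$ that $\varepsilon_X$ is invertible whenever $X_i\in\mathbf A_i$ for all $i>j$. For $j=0$, the relations vanish and $p$ is the identity, so this holds.

For $j\geq1$, both $\widehat F$ and $G$ preserve the cokernel sequence $r_j\to a_j\to X_j$. So $\varepsilon_X$ is the map induced on cokernels by the two components of $\varepsilon$ in which $X_j$ is replaced by $r_j$ and by $a_j$. These are invertible by induction, and hence so is $\varepsilon_X$.

The case $j=n$ gives $\widehat F\cong G$, naturally in $G$. Thus $F\mapsto\widehat F$ is a quasi-inverse of restriction. ∎

## 4. Comparison with the earlier proofs

**The explicit construction is retained.** By definition,

$$\widehat F(X)=\operatorname{coker}\Big(\bigoplus_j F(a_1,\dots,r_j,\dots,a_n)\to F(a)\Big). \tag{3}$$

Morphisms act through $F(\alpha)$, and natural transformations through $\nu_a$. These are the formulas of [BP, Constructions 2.3.2 and 2.3.4]. The only choices made are direct sums and cokernels.

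**The direct construction.** Three verifications in [BP] are replaced as follows.

| Purpose | In [BP] | Here |
|---|---|---|
| Recovering $G$ from its restriction | An exactness criterion in all variables at once, proved by induction and a diagram chase (Lemma 2.2.2) | Isomorphisms induce isomorphisms on cokernels |
| Right exactness of $\widehat F$ | That criterion and a second diagram chase (Lemma 2.3.3) | Two lists of relations coincide, and $L$ is a left adjoint |
| Extending natural transformations | A separate construction and a commuting cube (Construction 2.3.4) | The representative is $\nu_a$ itself |

The exactness criterion now follows from the theorem. Let $G\colon\prod_i\mathbf C_i\to\mathbf B$ be right exact, where the $\mathbf C_i$ have cokernels. Step 3, applied to $G\circ(L\times\dots\times L)$, identifies $G(\operatorname{coker}\rho_1,\dots,\operatorname{coker}\rho_n)$ with the cokernel (3) for $G$.

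**Currying.** That route first needs the full one-variable theorem, including natural transformations. It then needs three more steps:

1. Show that right exact multilinear functors are closed under pointwise cokernels, by interchanging cokernels.
2. Identify the curried functor categories and their restriction functors.
3. Induct on $n$, with functor categories as targets.

The result is $n$ nested cokernels, and a further argument is needed to reach (3).

In §3, everything before the final induction is the one-variable argument with an index $j$ attached. That short induction is the only extra cost of $n$ variables, and items 1 and 2 do not occur. The saving over currying is smaller than the saving over the direct construction: it consists of these two items and the derivation of (3).

## 5. The consequences for tensor products

For completeness, we deduce the principal applications in [BP], following their method. Fix an additive category $\mathbf A$ and a bilinear functor $T\colon\mathbf A\times\mathbf A\to\mathbf C$, where $\mathbf C=\mathrm{Fr}(\mathbf A)$. Put $\otimes=\widehat T$.

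**Corollary 2** ([BP, §3.3]). *Let $I\in\mathbf C$. Suppose we are given isomorphisms*

$$a\otimes(b\otimes c)\cong(a\otimes b)\otimes c,\qquad I\otimes a\cong a\cong a\otimes I,$$

*and optionally $a\otimes b\cong b\otimes a$, natural in $a,b,c\in\mathbf A$. They extend uniquely to natural isomorphisms on $\mathbf C$. The extensions satisfy any given axiom of a monoidal, braided or symmetric monoidal category if and only if they satisfy it at objects of $\mathbf A$.*

In the language of [BP], every finitely presented promonoidal structure on $\mathbf A$ extends to a right exact monoidal structure on $\mathbf C$.

*Proof.* A functor $\mathbf C^m\to\mathbf C$ built from $\otimes$ and $I$, using each variable exactly once, is right exact. By Theorem 1, restriction to $\mathbf A^m$ is fully faithful on such functors. So the isomorphisms extend uniquely. Each axiom is an equality of two natural transformations between such functors, and can therefore be tested on $\mathbf A^m$. ∎

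**Corollary 3** ([BP, §3.3]).

1. *Let $b\in\mathbf A$, and let $H\colon\mathbf A\to\mathbf C$ be additive. Maps $a\to\widehat H(a\otimes b)$ and $\widehat H(a)\otimes b\to a$, natural in $a\in\mathbf A$, extend uniquely to $\mathbf C$. If the extensions satisfy the triangle identities of an adjunction at objects of $\mathbf A$, then $\widehat H$ is right adjoint to $-\otimes b$.*
2. *Suppose $\mathbf C$ has kernels. If $X=\langle a\mid\rho\colon r\to a\rangle$, and both $-\otimes a$ and $-\otimes r$ have right adjoints, then so does $-\otimes X$.*

By Freyd's theorem [Fr], $\mathbf C$ is abelian if and only if $\mathbf A$ has weak kernels. So part 2 covers the hypothesis used in [BP].

*Proof.* In part 1 all the functors involved are right exact, so the proof of Corollary 2 applies. In part 2, the functor $\mathrm{Hom}(-\otimes X,Z)$ is the kernel of

$$\mathrm{Hom}(-\otimes a,Z)\to\mathrm{Hom}(-\otimes r,Z).$$

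This is a morphism of representable functors, so its kernel is represented by a kernel in $\mathbf C$. ∎

Now let $\mathbf A$ be small, and let $\mathrm{Mod}\,\mathbf A$ be the category of additive functors $\mathbf A^{\mathrm{op}}\to\mathbf{Ab}$. Let $h\colon\mathbf C\to\mathrm{Mod}\,\mathbf A$ be the right exact extension of the Yoneda embedding. It sends $\langle a\mid\rho\rangle$ to $\operatorname{coker}\mathbf A(-,\rho)$, and is the usual identification of $\mathbf C$ with the finitely presented functors. Day's convolution [Da] is

$$M*N=\int^{a,b}M(a)\otimes_{\mathbb Z}N(b)\otimes_{\mathbb Z}hT(a,b).$$

**Corollary 4** ([BP, Theorem 4.2.1], with $\mathbf A$ in place of $\mathbf A^{\mathrm{op}}$). *There is an isomorphism $h(X\otimes Y)\cong hX*hY$, natural in $X,Y\in\mathbf C$.*

*Proof.* By the definition of the coend, morphisms $M*N\to P$ correspond to biadditive maps

$$M(a)\times N(b)\to\mathrm{Hom}(hT(a,b),P)$$

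that are natural in $a$ and $b$. This description turns cokernels in $M$ or $N$ into kernels, so $*$ is right exact. By Yoneda's lemma, it also gives $ha*hb\cong hT(a,b)$, naturally in $a$ and $b$. The two sides of the claim are thus right exact bilinear functors with isomorphic restrictions to $\mathbf A\times\mathbf A$. Apply Theorem 1. ∎
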